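# The posterior of a normalized completely random vector, by colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Catalano and Del Sole's *Hierarchical Random Measures without Tables* describes the posterior of an arbitrary normalized completely random vector. We prove it by colouring the atoms at random. With suitable colour probabilities, the augmented likelihood is proportional to the probability that $k$ colours are each used exactly once and one further colour is not used. The independent components of the posterior are then the colour classes. The proof needs no Palm formula, change of measure, differentiation, induction or approximation.

## 1. The theorem

Let $\mathbb X$ be a Polish space. For vectors write $\mathbf s^{\mathbf m}=\prod_i s_i^{m_i}$ and $\mathbf m!=\prod_i m_i!$, with $0^0=1$. Let $\Pi$ be a Poisson process on $([0,\infty)^d\setminus\{\mathbf 0\})\times\mathbb X$ with $\sigma$-finite intensity
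$$\nu(d\mathbf s,dx)=\rho_x(d\mathbf s)\,P_0(dx),$$
where $P_0$ is a diffuse probability. The *completely random vector* with intensity $\nu$ is
$$\boldsymbol\mu=(\mu_1,\dots,\mu_d)=\sum_{(\mathbf s,x)\in\Pi}\mathbf s\,\delta_x ,$$
and its law is denoted by $\mathrm{CRV}(\nu)$.

Put $\mathbf T=\boldsymbol\mu(\mathbb X)$. We assume only that the normalization is defined, that is, $0<T_i<\infty$ a.s. for each $i$. (The infinite activity assumed in [1] serves to give positivity.) Given $\boldsymbol\mu$, the observations $X=(X_{ih})$ are independent, with
$$X_{ih}\sim \mu_i/T_i,\qquad i=1,\dots,d,\quad h=1,\dots,n_i .$$
Here $n_i\ge1$, and $\mathbf n=(n_1,\dots,n_d)$.

The data consist of a *tie pattern*, which records which observations are equal, and the distinct values $X_1^*,\dots,X_k^*$, listed in order of first appearance. Let $n_{ij}$ count the occurrences of $X_j^*$ in group $i$, and put $\mathbf m_j=(n_{1j},\dots,n_{dj})\neq\mathbf 0$. Split $\boldsymbol\mu$ into its unobserved and observed parts:
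$$\boldsymbol\mu=\boldsymbol\mu^*+\sum_{j=1}^k\mathbf J_j\,\delta_{X_j^*},\qquad \mathbf J_j=\boldsymbol\mu(\{X_j^*\}).$$
Define
$$\psi(\mathbf u)=\int(1-e^{-\mathbf u\cdot\mathbf s})\,d\nu,\qquad 
\tau_{\mathbf m|x}(\mathbf u)=\int \mathbf s^{\mathbf m}e^{-\mathbf u\cdot\mathbf s}\rho_x(d\mathbf s),\qquad
\gamma(d\mathbf u)=\prod_{i=1}^d\frac{u_i^{n_i-1}\,du_i}{\Gamma(n_i)} .$$
Finally, given $(\boldsymbol\mu,X)$, let $U_1,\dots,U_d$ be independent gamma variables with shapes $n_i$ and rates $T_i$. Their joint conditional law is $\mathbf T^{\mathbf n}e^{-\mathbf u\cdot\mathbf T}\gamma(d\mathbf u)$ on $(0,\infty)^d$.

**Theorem** (Catalano and Del Sole [1, Theorem 4.1]). *Given $X$, the law of $\mathbf U$ is proportional to*
$$e^{-\psi(\mathbf u)}\prod_{j=1}^k\tau_{\mathbf m_j|X_j^*}(\mathbf u)\;\gamma(d\mathbf u).$$
*Given $(X,\mathbf U)$, the components $\boldsymbol\mu^*,\mathbf J_1,\dots,\mathbf J_k$ are independent, with*
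$$\boldsymbol\mu^*\sim\mathrm{CRV}(e^{-\mathbf U\cdot\mathbf s}\nu),\qquad
\mathbf J_j\sim\frac{\mathbf s^{\mathbf m_j}e^{-\mathbf U\cdot\mathbf s}\rho_{X_j^*}(d\mathbf s)}{\tau_{\mathbf m_j|X_j^*}(\mathbf U)} .$$
*All the normalizing constants are a.s. positive and finite.*

This is the theorem at full strength. The dimension is arbitrary, $\rho_x$ may depend on $x$ and need not have a density, and no moments are assumed.

## 2. Earlier proofs and what is new

For $d=1$ the theorem, including the latent gamma variable, is due to James, Lijoi and Prünster [2, 3]. A related multivariate result is in [4]. Two methods of proof are established.

**Shrinking balls.** The ten-step proof in [1, §S2.8] follows [3]. It conditions on small balls around the observed values and differentiates the Laplace functional once per observation. It then applies the multivariate Faà di Bruno formula and extracts the leading term as the balls shrink.

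**Palm calculus.** The simplest earlier proof I know is that of [2, §8.1], based on James's Poisson partition calculus [5]; see also [6]. It is written for $d=1$, but the method extends to vectors, and [7] uses it for vectors with finitely many atoms. After the gamma identity, it relies on two results that supply the two halves of the conclusion:

- The $k$-point Palm formula, or multivariate Mecke equation, separates the observed atoms from the rest. Its standard proof first establishes the one-point formula for arbitrary functionals of the process and then inducts on $k$ [8, Chapter 4].
- The exponential change-of-measure theorem identifies the law of the rest.

**What is new** is a proof that needs neither result. We keep the gamma variables and exhibit a colouring event whose conditional probability is proportional to the likelihood. One application of the colouring theorem then gives the independence, the tilted intensity, the jump laws and the factor $e^{-\psi}$ together. The colouring theorem has a one-line proof, included below, so the argument stays short when its prerequisites are counted.

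The idea of separating observed from unobserved atoms by thinning is borrowed from models with *unnormalized* random measures, where each atom generates its own count independently. See Broderick, Wilson and Jordan [9], and James, Lee and Pandey [10]. The latter also credit unpublished work of Pitman with linking Poisson sampling to normalized models. Here the fixed-size sample is treated directly, with one colour for each observed value. This also avoids all multinomial and symmetry factors.

## 3. Elementary facts about Poisson processes

Recall [8, Chapters 2–3] that the law of a point process is determined by the expectations $\mathbb E\prod_{z\in\Pi}w(z)$, for measurable $w$ with values in $[0,1]$. For a Poisson process,
$$\mathbb E\prod_{z\in\Pi}w(z)=\exp\Big(-\int(1-w)\,d\nu\Big).$$
In particular $e^{-\psi(\mathbf u)}=\mathbb E e^{-\mathbf u\cdot\mathbf T}>0$, so $\psi(\mathbf u)<\infty$.

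The points of $\Pi$ a.s. have distinct locations $x$. Indeed, in the usual construction of $\Pi$ from i.i.d. samples on sets of finite $\nu$-measure, the locations are independent and have diffuse laws.

We use two further facts.

**(A) Colouring** (Kingman [11, Chapter 5]). *Give each point $z$ of $\Pi$, independently, one of finitely many colours, choosing colour $a$ with probability $p_a(z)$. Then the colour classes $\Pi_a$ are independent Poisson processes with intensities $p_a\nu$.*

To see this, condition on $\Pi$ and use $\sum_a p_a=1$:
$$\mathbb E\prod_a\prod_{z\in\Pi_a}w_a(z)=\mathbb E\prod_{z\in\Pi}\sum_a p_a(z)w_a(z)=\prod_a\exp\Big(-\int(1-w_a)p_a\,d\nu\Big).$$

**(B) Zero or one point.** *A Poisson process whose intensity $\lambda$ has finite mass $|\lambda|$ is empty with probability $e^{-|\lambda|}$. It consists of a single point, lying in $B$, with probability $e^{-|\lambda|}\lambda(B)$.*

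This follows from the definition, the second probability being $\lambda(B)e^{-\lambda(B)}\cdot e^{-\lambda(B^c)}$.

## 4. Proof of the theorem

Fix a tie pattern, with counts $\mathbf m_1,\dots,\mathbf m_k$, and let $D$ be the event that the data have this pattern. We compare two ways of selecting $k$ points from $\Pi$.

**Selecting by sampling.** On $D$, the data select the points $Z_j=(\mathbf J_j,X_j^*)$. Given $\Pi$, let $z=(z_1,\dots,z_k)$ be any tuple of distinct points $z_j=(\mathbf s_j,x_j)$ of $\Pi$. The event $D\cap\{Z=z\}$ specifies every observation, so its conditional probability is $\mathbf T^{-\mathbf n}\prod_j\mathbf s_j^{\mathbf m_j}$. Multiplying by the conditional law of $\mathbf U$ gives
$$\mathbb P(D,\ Z=z,\ \mathbf U\in d\mathbf u\mid\Pi)=e^{-\mathbf u\cdot\mathbf T}\prod_{j=1}^k\mathbf s_j^{\mathbf m_j}\;\gamma(d\mathbf u).\tag{1}$$

**Selecting by colouring.** Now fix $\mathbf u$. Colour the points $(\mathbf s,x)$ of $\Pi$ independently with the colours $0,1,\dots,k,\dagger$, using the probabilities
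$$p_0(\mathbf s)=e^{-\mathbf u\cdot\mathbf s},\qquad 
p_j(\mathbf s)=c_j\,\mathbf s^{\mathbf m_j}e^{-\mathbf u\cdot\mathbf s},\qquad 
c_j=\frac{\mathbf u^{\mathbf m_j}}{k\,\mathbf m_j!}\quad(1\le j\le k),$$
and giving the remaining probability to $\dagger$. This is possible because $kp_j$ is the probability that a vector of independent Poisson variables with means $u_is_i$ equals $\mathbf m_j\ne\mathbf 0$, so $kp_j\le1-p_0$. Write $\mathbb Q_{\mathbf u}$ for the law of this experiment, and put $c=c_1\cdots c_k>0$.

Let $A$ be the event that each of the colours $1,\dots,k$ is used exactly once and $\dagger$ is not used. On $A$, let $Z_j$ be the point of colour $j$, and let $\boldsymbol\mu^*$ be formed from the other points, which all have colour $0$. The factors $e^{-\mathbf u\cdot\mathbf s}$ of all the points multiply to $e^{-\mathbf u\cdot\mathbf T}$, so
$$\mathbb Q_{\mathbf u}(A,\ Z=z\mid\Pi)=c\,e^{-\mathbf u\cdot\mathbf T}\prod_{j=1}^k\mathbf s_j^{\mathbf m_j}.\tag{2}$$

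**Comparing the two.** In both experiments $\boldsymbol\mu^*$ is the same function of $(\Pi,Z)$. Sum (1) and (2) over the tuples $z$ for which $(\boldsymbol\mu^*,z)$ lies in a given measurable set, and average over $\Pi$. This gives
$$\mathbb P\big(D,\ \mathbf U\in d\mathbf u,\ (\boldsymbol\mu^*,Z)\in\cdot\,\big)=c^{-1}\,\mathbb Q_{\mathbf u}\big(A,\ (\boldsymbol\mu^*,Z)\in\cdot\,\big)\,\gamma(d\mathbf u).$$

By (A), the colour classes are independent. The event $A$ does not involve class $0$, which forms a vector with law $L_{\mathbf u}=\mathrm{CRV}(e^{-\mathbf u\cdot\mathbf s}\nu)$. The intensities of the other classes have masses adding up to $\int(1-p_0)\,d\nu=\psi(\mathbf u)<\infty$. By (B), these classes contribute $e^{-\psi(\mathbf u)}\prod_jp_j(\mathbf s_j)\,\nu(dz_j)$. The constant $c$ cancels, leaving
$$\boxed{\begin{aligned}&\mathbb P(D,\ \mathbf U\in d\mathbf u,\ \boldsymbol\mu^*\in d\eta,\ Z\in dz)\\
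&\qquad=e^{-\psi(\mathbf u)}\gamma(d\mathbf u)\;L_{\mathbf u}(d\eta)\;\prod_{j=1}^k\mathbf s_j^{\mathbf m_j}e^{-\mathbf u\cdot\mathbf s_j}\rho_{x_j}(d\mathbf s_j)\,P_0(dx_j).\end{aligned}}\tag{3}$$

**Reading off the posterior.** Integrate out $\eta$ and the $\mathbf s_j$. On $D$, the pair $(\mathbf U,X^*)$ then has density
$$q(\mathbf u,x)=e^{-\psi(\mathbf u)}\prod_{j=1}^k\tau_{\mathbf m_j|x_j}(\mathbf u)$$
with respect to $\gamma\otimes P_0^{k}$. Any density is a.s. positive and finite at the realized point. Applied to $q$ and to its marginal $\int q\,d\gamma$, this proves the assertion about normalizing constants.

Normalizing $q$ in $\mathbf u$ gives the stated law of $\mathbf U$ given $X$. Dividing (3) by $q\,d\gamma\,dP_0^k$ leaves the stated product law of $(\boldsymbol\mu^*,\mathbf J_1,\dots,\mathbf J_k)$ given $(X,\mathbf U)$. There are finitely many tie patterns, so the theorem follows. $\blacksquare$

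**Remarks.**

1. All the colourings can be generated from one i.i.d. sequence of uniform variables attached to the points. Hence $\mathbb Q_{\mathbf u}$ and $L_{\mathbf u}$ are measurable in $\mathbf u$. Every exchange of sums and integrals above involves nonnegative terms.
2. Groups without observations are allowed. If $n_i=0$, put $U_i=0$ and replace the $i$-th factor of $\gamma$ by $\delta_0$. Then $n_{ij}=0$ for every $j$, so $c_j>0$ still holds and the proof is unchanged.
3. The total mass of (3) is $\mathbb P(D)$, so the argument also gives the law of the random partition.

## 5. The hierarchical posterior without tables

The proof above is complete. We now recover the table-free representation for which [1] uses the theorem, by treating the root of the hierarchy as a group without observations.

Let $\rho_0$ and $\rho$ be measures of infinite mass on $(0,\infty)$ that integrate $\min(1,s)$. Put $\varphi(\lambda)=\int(1-e^{-\lambda s})\rho(ds)$, and define $\varphi_0$ likewise. Writing CRM for the Poisson construction with $d=1$, consider
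$$\mu_0\sim\mathrm{CRM}(\rho_0\otimes P_0),\qquad \mu_1,\dots,\mu_d\mid\mu_0\ \overset{\text{iid}}{\sim}\ \mathrm{CRM}(\rho\otimes\mu_0).$$
All total masses are a.s. positive and finite.

Let $K_t$ be the probability law with Laplace transform $e^{-t\varphi}$, and set
$$R(dt,d\mathbf s)=\rho_0(dt)\prod_{i=1}^dK_t(ds_i).$$
For measurable $f_0,\dots,f_d\ge0$, conditioning on $\mu_0$ gives the classical subordination identity
$$\begin{aligned}-\log\mathbb E\,e^{-\sum_{i=0}^d\int f_i\,d\mu_i}
&=\int\varphi_0\Big(f_0+\sum_{i=1}^d\varphi(f_i)\Big)\,dP_0\\
&=\iint\big(1-e^{-tf_0(x)-\sum_{i=1}^d s_if_i(x)}\big)\,R(dt,d\mathbf s)\,P_0(dx).\end{aligned}\tag{4}$$
Thus $(\mu_0,\dots,\mu_d)\sim\mathrm{CRV}(R\otimes P_0)$. This is [1, Theorem 2.3] with the root retained. Apply the theorem with $n_0=0$, and condition on $X$ and $\mathbf U=\mathbf u$.

**The unobserved part.** The law $K_t^{u}(ds)=e^{t\varphi(u)-us}K_t(ds)$ has Laplace transform $e^{-t[\varphi(u+\lambda)-\varphi(u)]}$. It is therefore the analogue of $K_t$ for the Lévy measure $e^{-us}\rho(ds)$. Moreover,
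$$e^{-\mathbf u\cdot\mathbf s}R(dt,d\mathbf s)=e^{-t\sum_i\varphi(u_i)}\rho_0(dt)\prod_{i=1}^dK_t^{u_i}(ds_i).$$
Calculation (4) applies equally when the groups have different Lévy measures. So the unobserved part is again a hierarchy, with Lévy measure $e^{-t\sum_i\varphi(u_i)}\rho_0(dt)$ at the root and $e^{-u_is}\rho(ds)$ in group $i$. This is [1, Proposition 4.2].

**The observed atoms.** The law of $(J_{0j},J_{1j},\dots,J_{dj})$ is proportional to
$$\rho_0(dt)\prod_{i=1}^ds_i^{n_{ij}}e^{-u_is_i}K_t(ds_i).$$
Put $\bar\tau_m(u,t)=\int s^me^{-us}K_t(ds)$. Then $J_{0j}$ has law proportional to $\prod_i\bar\tau_{n_{ij}}(u_i,t)\,\rho_0(dt)$. Given $J_{0j}=t$, the $J_{ij}$ are independent, with laws proportional to $s^{n_{ij}}e^{-u_is}K_t(ds)$. This is [1, Proposition 4.3].

Neither conclusion needs the Lévy densities assumed in [1]. The derivation also identifies the mixing variable $J_{0j}$ of [1] as the root mass $\mu_0(\{X_j^*\})$.

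**The gamma case.** Take $\rho(ds)=\alpha s^{-1}e^{-bs}ds$ and $\rho_0(dt)=\alpha_0t^{-1}e^{-b_0t}dt$. This is the model used in [1] for the hierarchical Dirichlet process with a gamma prior on its concentration. Here $K_t=\mathrm{Gamma}(\alpha t,b)$, and
$$\bar\tau_m(u,t)=(\alpha t)_m\,(b+u)^{-m}(1+u/b)^{-\alpha t},$$
where $(y)_m$ is the rising factorial. Hence $J_{ij}\mid J_{0j}\sim\mathrm{Gamma}(\alpha J_{0j}+n_{ij},\,b+u_i)$, and $\alpha J_{0j}$ has density proportional to
$$y^{-1}\exp\Big(-y\Big[\frac{b_0}{\alpha}+\sum_{i=1}^d\log\Big(1+\frac{u_i}{b}\Big)\Big]\Big)\prod_{i=1}^d(y)_{n_{ij}} .$$
These are the jump laws of [1, Proposition 5.1].
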